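\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}{Question}
\newtheorem*{remark}{Remark}

\newcommand{\term}{\textbf}
\def\N{\mathbb{N}}
\def\Cantor{2^\N}
\def\Baire{\N^\N}
\def\ZFC{\mathsf{ZFC}}
\def\MA{\mathsf{MA}}
\def\pp{\mathfrak{p}}
\def\Fw{F_{\omega_1}}

\title{A perfect set theorem for Borel graphability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
An analytic equivalence relation is \textit{Borel graphable} if its classes are the components of a Borel graph. Arant, Kechris and Lutz showed that one particular relation with $\aleph_1$ classes, equality of Church-Kleene ordinals, is Borel graphable exactly when some real is not constructible. We prove theorems which apply to all analytic equivalence relations. Under $\MA_{\aleph_1}$, or if $\omega_1$ is inaccessible to reals, every such relation either is Borel graphable or has perfectly many classes left disconnected by each of its Borel subgraphs. In particular, every thin analytic equivalence relation is then Borel graphable. A non-constructible real does not suffice for this. In $\ZFC$, we show that a single Borel subgraph connects almost every class with respect to any given probability measure, and that a single Borel subgraph connects any given family of fewer than $\pp$ classes. We also answer two questions of Arant, Kechris and Lutz: there is an analytic equivalence relation with uncountable classes which is not Borel hypergraphable, and none of their six coding properties characterizes Borel graphability.
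\end{abstract}

\bigskip

\noindent{\bf (A)} Let $E$ be an analytic equivalence relation on a Polish space. A \term{Borel subgraph} of $E$ is a Borel graph $G \subseteq E$. We say that $G$ \term{connects} an $E$-class if the class is a component of $G$, and that it does so \term{with diameter $2$} if any two points of the class are at distance at most $2$. If some Borel subgraph connects every class, then $E$ is \term{Borel graphable}.

This notion comes from Arant's thesis and was developed by Arant, Kechris and Lutz~\cite{AKL}. They showed that isomorphism of countable structures is Borel graphable, as are the orbit equivalence relations of many Polish groups. The case of an arbitrary Polish group has since been settled in~\cite{Polish}. Much less is known about analytic equivalence relations in general. Any one class can be connected by a Borel subgraph~\cite[Section 1]{AKL}, and hence so can countably many. Beyond that point, set theory enters. Call $E$ \term{thin} if there is no Cantor set of pairwise inequivalent points. The relation
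\[
x \Fw y \iff \omega_1^x = \omega_1^y
\]
is thin and has $\aleph_1$ classes, and it is Borel graphable if and only if some real lies outside $L$~\cite[Section 2]{AKL}. The proof depends on a preservation theorem for admissible ordinals and so is specific to $\Fw$.

\medskip\noindent
{\bf (B)} We will show that an obstruction to Borel graphability cannot be confined to a few classes, and that it cannot be seen by a measure. Our first two results are theorems of $\ZFC$. Recall that the pseudo-intersection number $\pp$ is uncountable and equals $2^{\aleph_0}$ under Martin's Axiom.

\begin{theorem}
\label{thm:measure}
Let $E$ be an analytic equivalence relation on a Polish space $X$ and let $\mu$ be a Borel probability measure on $X$. There is a Borel subgraph of $E$ which, for $\mu$-almost every $x$, connects the entire class of $x$ with diameter $2$.
\end{theorem}

\begin{theorem}
\label{thm:small}
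Let $E$ be an analytic equivalence relation. For every family of fewer than $\pp$ classes, there is a Borel subgraph of $E$ which connects each of them with diameter $2$.
\end{theorem}

The second of these leads to our main result.

\begin{theorem}
\label{thm:main}
Assume that $\omega_1^{L[a]} < \pp$ for every real $a$. Then for every analytic equivalence relation $E$, exactly one of the following holds.
\begin{enumerate}[(1)]
\item $E$ is Borel graphable.
\item For every Borel subgraph $G$ of $E$, there is a Cantor set of pairwise inequivalent points, none of whose classes is connected by $G$.
\end{enumerate}
Moreover, every thin analytic equivalence relation is Borel graphable with diameter $2$.
\end{theorem}

The hypothesis holds under $\MA_{\aleph_1}$. It also holds if every $\omega_1^{L[a]}$ is countable, for example if there is a measurable cardinal. The relation $\Fw$ shows that some hypothesis is needed, and one might hope that a non-constructible real is always enough. It is not, even if we allow hypergraphs in place of graphs.

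\begin{theorem}
\label{thm:hyper}
There is a $\Sigma^1_1$ equivalence relation, with all classes uncountable, which is not Borel hypergraphable. If $V = L[c]$, where $c$ is Cohen generic over $L$, then there is a thin one.
\end{theorem}

The first sentence answers Question 4 of~\cite{AKL}. That paper also introduces six ways in which the classes of an equivalence relation can code information, and asks at the end of its Section 5.3 whether graphability is equivalent to one of them. It rules out the Borel witness coding property and the Borel coding property. Our last result rules out the other four.

\begin{theorem}
\label{thm:coding}
There is a $\Sigma^1_1$ equivalence relation which has the Borel coding property and the weak Borel witness coding property, but is not Borel graphable.
\end{theorem}

These results do not classify the Borel graphable equivalence relations, and we do not determine the weakest hypothesis for Theorem~\ref{thm:main}.

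\medskip\noindent
{\bf (C)} In Section~\ref{sec:cantor} we reduce the problem of connecting a family of classes to a problem about a family of Cantor sets. The reduction is a version of the witness coding method of~\cite{AKL}. In Section~\ref{sec:measure} we solve the latter problem for almost all Cantor sets by a random coloring.

In Section~\ref{sec:thin} we solve it for fewer than $\pp$ Cantor sets. Here we use a variant of Kumabe-Slaman forcing~\cite{SS}, in the form presented in the appendix of~\cite{AKL}. The device of coding by the place where a real leaves a reference path goes back to Groszek and Slaman~\cite{GS}; see also Lutz and Siskind~\cite{LS}. We then deduce Theorem~\ref{thm:main} by forcing over $L[a]$ and applying upward absoluteness. The same step is used for $\Fw$ in~\cite{AKL}, where it is credited to Goldberg.

Sections~\ref{sec:hyper} and~\ref{sec:coding} contain the counterexamples. Like an example in~\cite[Section 5.3]{AKL}, they use jump hierarchies to diagonalize against all Borel graphs.

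\section{Coding into Cantor sets}
\label{sec:cantor}

Our positive results are trivial for countable spaces and are invariant under Borel isomorphism, so we assume that $E$ lives on $\Cantor$. Fix a closed set $C \subseteq \Cantor \times \Cantor \times \Baire$ whose projection is $E$. If $(x,y,w) \in C$, we call $w$ a \term{witness} to $xEy$. For $h \in \Baire$, let
\[
E_h = \{(x,y) \mid \text{there is a witness $w$ to $xEy$ with $w(n) \leq h(n)$ for all $n$}\}.
\]
By K\"onig's lemma, $\{(x,y,h) \mid (x,y) \in E_h\}$ is closed.

\begin{definition}
A \term{certified tree} for $x$ is a pair $(T,h)$, where $T \subseteq 2^{<\N}$ is a perfect tree, $h \in \Baire$, and $(x,y) \in E_h$ for all $y \in [T]$.
\end{definition}

\begin{lemma}
\label{lemma:certified}
A point has a certified tree if and only if its class is uncountable. The set of $(x,T,h)$ such that $(T,h)$ is a certified tree for $x$ is Borel.
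\end{lemma}

\begin{proof}
If $(T,h)$ is certified for $x$ then $[T]$ is contained in the class of $x$. Conversely, suppose that the class is uncountable. Then the projection $(y,w) \mapsto y$ has uncountable range on the closed set $\{(y,w) \mid (x,y,w) \in C\}$. By the proof of the perfect set theorem for analytic sets~\cite[29.A]{Kechris}, it is injective on some Cantor subset $P$. Let $[T]$ be the projection of $P$. Since $P$ is compact, one $h$ bounds all its second coordinates.

For the last statement, let $S$ be a tree with $[S] = C$. A pair $(T,h)$ with $T$ perfect is certified for $x$ exactly when, for every $n$ and every $\sigma \in T$ of length $n$, there is some $u \leq h\restriction n$ with $(x \restriction n, \sigma, u) \in S$.
\end{proof}

\begin{definition}
A function $\Phi \colon \Cantor \to \Cantor$ is \term{cofinal on} a tree $T$ if every real is computable from $\Phi(y)$ for some $y \in [T]$.
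\end{definition}

For a single perfect tree it is easy to find such a function: record the turns which $y$ takes at the splitting nodes. The difficulty is to find one Borel function which works for many trees, because it is not told which tree its input came from. The next proposition shows that this is the only difficulty presented by uncountable classes.

\begin{proposition}
\label{prop:graph}
For every Borel function $\Phi \colon \Cantor \to \Cantor$ there is a Borel subgraph $G_\Phi$ of $E$ with the following property. If $(T,h)$ is a certified tree for $x$ and $\Phi$ is cofinal on $T$, then $G_\Phi$ connects the class of $x$ with diameter $2$.
\end{proposition}

\begin{proof}
Put an edge between distinct points $y$ and $z$ if one of $\Phi(y)$, $\Phi(z)$ computes some $u \in \Cantor$ and $g \in \Baire$ such that both $(u,y)$ and $(u,z)$ are in $E_g$. The quantifiers range over indices of computations, so this graph is Borel. It is contained in $E$ by symmetry and transitivity.

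Let $x$, $T$ and $h$ be as in the statement, and let $z_0$ and $z_1$ be equivalent to $x$. Choose $g \geq h$ large enough that $(x,z_0)$ and $(x,z_1)$ are in $E_g$. Then choose $y \in [T]$ such that $\Phi(y)$ computes $x$ and $g$. Since $(x,y) \in E_h \subseteq E_g$, the point $y$ is equal or adjacent to each of $z_0$ and $z_1$.
\end{proof}

\section{Connecting almost every class}
\label{sec:measure}

A measure on perfect trees gives a bound on how long a typical tree waits before it splits. Given such a bound, a randomly chosen function is cofinal on the tree.

\begin{lemma}
\label{lemma:random}
Let $\nu$ be a finite Borel measure on the space of perfect trees. There is a continuous function which is cofinal on $\nu$-almost every tree.
\end{lemma}

\begin{proof}
We choose numbers $0 = n_0 < n_1 < \cdots$ recursively. Say that $T$ is \term{wide at $j$} if each node of $T$ of length $n_j$ has at least $n_j + j + 1$ extensions in $T$ of length $n_{j+1}$. For a fixed perfect tree this holds whenever $n_{j+1}$ is large enough. So we can choose $n_{j+1}$ such that the trees which are not wide at $j$ have measure at most $2^{-j}$. By the Borel-Cantelli lemma, almost every tree is wide at all but finitely many $j$.

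Now color the finite binary strings by independent fair coin tosses, obtaining $\chi \colon 2^{<\N} \to \{0,1\}$. Say that $\chi$ is \term{good for $T$ at $j$} if each node of $T$ of length $n_j$ has extensions of both colors among the nodes of $T$ of length $n_{j+1}$. If $T$ is wide at $j$, the probability that this fails is at most
\[
2^{n_j} \cdot 2 \cdot 2^{-(n_j + j + 1)} = 2^{-j}.
\]
By the Borel-Cantelli lemma and Fubini's theorem, we can fix $\chi$ such that for almost every $T$, the coloring $\chi$ is good for $T$ at all but finitely many $j$.

Define $\Phi(y)(j) = \chi(y \restriction n_{j+1})$. For such a tree $T$ and any $b \in \Cantor$, we can build $y \in [T]$ level by level so that $\Phi(y)(j) = b(j)$ for all large $j$. Then $\Phi(y)$ computes $b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:measure}]
Let $U$ be the set of points whose class is uncountable. It is analytic by Lemma~\ref{lemma:certified}. We find one subgraph for $U$ and one for its complement, and take their union.

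\medskip\noindent\textit{Uncountable classes.}
By the Jankov-von Neumann theorem~\cite[18.1]{Kechris}, there is a $\mu$-measurable map which assigns to each $x \in U$ a certified tree $(T_x,h_x)$. Apply Lemma~\ref{lemma:random} to the image of $\mu \restriction U$ under $x \mapsto T_x$, obtaining $\Phi$. By Proposition~\ref{prop:graph}, the graph $G_\Phi$ connects the class of almost every $x \in U$ with diameter $2$.

\medskip\noindent\textit{Countable classes.}
Let $B \subseteq \Cantor \setminus U$ be a Borel set with the same measure as $\Cantor \setminus U$. The analytic set $E \cap (B \times \Cantor)$ has countable sections. By Lusin's theorem on such sets (see~\cite[35.13 and 18.10]{Kechris}), it is covered by the graphs of countably many Borel functions $g_n$. For each $n$, choose a Borel subset $B_n$ of the analytic set $\{x \in B \mid x E g_n(x)\}$ with the same measure. Put an edge between $x$ and $g_n(x)$ whenever $x \in B_n$ and $x \neq g_n(x)$. This is a Borel subgraph of $E$, and in it almost every $x \in B$ is adjacent to every other member of its class.
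\end{proof}

The measure gives no bound on the complexity of the other points in the class of $x$. This is why it matters that the intermediate point in Proposition~\ref{prop:graph} can be decoded without help from its neighbors. We do not know whether there is a substitute for this in the setting of Baire category.

\begin{question}
Does every analytic equivalence relation on a Polish space have a Borel subgraph which connects the class of $x$ for comeager many $x$?
\end{question}

\section{Thin equivalence relations}
\label{sec:thin}

We will use two standard facts about $\pp$. The first is Bell's theorem~\cite{Bell}: for every $\sigma$-centered partial order and every family of fewer than $\pp$ dense sets, there is a filter which meets all of them. The second is its consequence that any fewer than $\pp$ elements of $\Baire$ are eventually dominated by a single function.

\subsection{One decoding function for many trees}

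In the usual applications of Kumabe-Slaman forcing, a real is given and one builds a labelling of $2^{<\N}$ so that the labels along that real spell out a message. We need the opposite order of choices. The labelling is built first, and afterwards we must find, inside a given tree, a branch along which it spells out any given message. To keep the different trees from interfering with each other, we use labels of many colors. Each label carries one bit of the message, together with the color of the next label to be read.

\begin{lemma}
\label{lemma:key}
Let $\mathcal{T}$ be a family of fewer than $\pp$ perfect trees. There is a Borel function which is cofinal on every tree in $\mathcal{T}$.
\end{lemma}

\begin{proof}
For $T \in \mathcal{T}$ and $\sigma \in T$, let $z_{T,\sigma}$ be the leftmost branch of $T$ through $\sigma$. Say that a string $\tau$ \term{branches off} a real $z$ if $\tau$ is not an initial segment of $z$ but all its proper initial segments are. Since $T$ is perfect, infinitely many nodes of $T$ above $\sigma$ branch off $z_{T,\sigma}$, and these nodes are pairwise incomparable.

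\medskip\noindent\textit{The forcing.}
A condition is a pair $(k,F)$ such that:
\begin{itemize}
\item $k$ is a finite partial function from $\N \times 2^{<\N}$ to $\N \times \{0,1\}$;
\item $F$ is a finite subset of $\N \times \Cantor$;
\item if $(c,z) \in F$, then $k(c,\tau)$ is undefined for every initial segment $\tau$ of $z$.
\end{itemize}
When $k(c,\tau)$ is defined, we say that $\tau$ has a \term{label of color $c$}. Thus $(c,z) \in F$ forbids the color $c$ along $z$. Conditions are extended by enlarging both coordinates. Finitely many conditions with the same $k$ have a common extension, so the forcing is $\sigma$-centered.

For $T \in \mathcal{T}$, let $D_T$ be the set of conditions such that $(c,z_{T,\varnothing}) \in F$ for some $c$. It is dense, since we can take $c$ to be a color with no labels.

For $T \in \mathcal{T}$, $\sigma \in T$, $c \in \N$ and $i \in \{0,1\}$, let $D_{T,\sigma,c,i}$ be the set of conditions for which one of the following holds.
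\begin{enumerate}[(a)]
\item Some initial segment of $z_{T,\sigma}$ has a label of color $c$.
\item There are a node $\tau \in T$ extending $\sigma$ and a color $c'$ such that $\tau$ branches off $z_{T,\sigma}$, $k(c,\tau) = (c',i)$ and $(c',z_{T,\tau}) \in F$.
\end{enumerate}
To see that this set is dense, let $(k,F)$ be given. Each real mentioned in $F$ extends at most one of the nodes which branch off $z_{T,\sigma}$. So we can choose such a node $\tau \in T$ above $\sigma$ which has no label and lies on none of these reals. Choose a color $c' \neq c$ with no labels. Setting $k(c,\tau) = (c',i)$ and adding $(c',z_{T,\tau})$ to $F$ gives an extension satisfying (b).

We have listed fewer than $\pp$ dense sets. Take a filter meeting all of them, and from now on let $k$ and $F$ denote the unions of its first and second coordinates. Then $k$ is a partial function, and $(c,z) \in F$ still implies that no initial segment of $z$ has a label of color $c$.

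\medskip\noindent\textit{Decoding.}
Given a color $c$ and a real $y$, set $c_0 = c$. Having found $c_n$, look for the shortest initial segment $\tau$ of $y$ which has a label of color $c_n$, and write
\[
k(c_n,\tau) = (c_{n+1},i_n).
\]
If every search succeeds, let $\Phi_c(y) = (i_0,i_1,\ldots)$. Otherwise let $\Phi_c(y)$ be the zero sequence. The function $\Phi(y) = \bigoplus_{c} \Phi_c(y)$ is Borel.

\medskip\noindent\textit{Encoding.}
Fix $T \in \mathcal{T}$ and $b \in \Cantor$. We construct nodes $\sigma_0 \subsetneq \sigma_1 \subsetneq \cdots$ of $T$ and colors $c_n$ such that $(c_n,z_{T,\sigma_n}) \in F$. Let $\sigma_0 = \varnothing$, and obtain $c_0$ from $D_T$. Given $\sigma_n$ and $c_n$, consider $D_{T,\sigma_n,c_n,b(n)}$. Alternative (a) is impossible, because the color $c_n$ is forbidden along $z_{T,\sigma_n}$. So (b) provides $\sigma_{n+1}$ and $c_{n+1}$, with
\[
k(c_n,\sigma_{n+1}) = (c_{n+1},b(n)).
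\]

Let $y = \bigcup_n \sigma_n \in [T]$. Every proper initial segment of $\sigma_{n+1}$ lies on $z_{T,\sigma_n}$, and so has no label of color $c_n$. Hence $\sigma_{n+1}$ is the shortest initial segment of $y$ with a label of that color. It follows by induction that the decoding procedure, started at $c_0$, recovers exactly the colors $c_n$ and the bits $b(n)$. Thus $\Phi_{c_0}(y) = b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
In each uncountable class of the family, choose a point and a certified tree for it. Lemma~\ref{lemma:key} and Proposition~\ref{prop:graph} give a Borel subgraph which connects all these classes with diameter $2$.

The countable classes of the family contain fewer than $\pp$ equivalent pairs in total. Choose a witness for each pair, and let $d \in \Baire$ eventually dominate all these witnesses. The union of the sets $E_h$, over all $h$ which agree with $d$ at all but finitely many places, is an $F_\sigma$ subset of $E$ containing all these pairs. Symmetrize it, remove the diagonal, and add it to the first graph.
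\end{proof}

\subsection{The perfect set theorem}

Burgess~\cite{Burgess} proved that a thin analytic equivalence relation has at most $\aleph_1$ classes. So if $\pp > \aleph_1$, Theorem~\ref{thm:small} applies directly to thin relations. Under the continuum hypothesis it only concerns countably many classes. However, the assertion that a given Borel graph is a graphing is absolute, so it is enough to find the graph in an inner model with $\pp > \aleph_1$. That graph then also connects the classes which have no representative in the inner model.

The following statement keeps track of the parameter, and immediately implies Theorem~\ref{thm:main}.

\begin{theorem}
\label{thm:lightface}
Let $E$ be a $\Sigma^1_1(a)$ equivalence relation on $\Cantor$, and let $G_0$ be a Borel subgraph of $E$ with a Borel code computable from $a$. Suppose that $\omega_1^{L[a]} < \pp$. Then at least one of the following holds.
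\begin{enumerate}[(1)]
\item $E$ is Borel graphable.
\item There is a Cantor set of pairwise inequivalent points, none of whose classes is connected by $G_0$.
\end{enumerate}
If $E$ is thin, then it is Borel graphable with diameter $2$.
\end{theorem}

\begin{proof}
Take the closed set $C$ of Section~\ref{sec:cantor} to be $\Pi^0_1(a)$, and let
\[
D = \{(x,y,w) \in C \mid \text{there is no path in $G_0$ from $x$ to $y$}\}.
\]
This set is $\Pi^1_1(a)$. A class fails to be connected by $G_0$ exactly when it contains the first coordinate of an element of $D$. Consider the statement
\begin{quote}
$(*)$\quad $D$ contains no Cantor set whose elements have pairwise inequivalent first coordinates.
\end{quote}
If $(*)$ fails, then these first coordinates form a Cantor set as in (2). So assume $(*)$. Note that it is a $\Pi^1_2(a)$ statement. We prove (1) in two cases, which together cover our hypothesis.

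\medskip\noindent\textit{Case 1: $\pp > \aleph_1$.}
Write $D$ as a union of $\aleph_1$ Borel sets. On each of them, equivalence of first coordinates is an analytic equivalence relation, and it is thin by $(*)$. By Burgess's theorem it has at most $\aleph_1$ classes. So at most $\aleph_1$ classes of $E$ are not connected by $G_0$. By Theorem~\ref{thm:small}, some Borel subgraph $G_1$ connects all of these, and $G_0 \cup G_1$ is a graphing of $E$.

\medskip\noindent\textit{Case 2: $\omega_1^{L[a]}$ is countable.}
Let $\psi(e)$ say that $e$ is a Borel code for a graph, that every edge of this graph is in $E$, and that every pair in $E$ is joined by a path. This is a $\Pi^1_2(a)$ formula.

In $L[a]$, let $(\mathbb{P}_\xi)_{\xi \leq \omega_2}$ be the usual finite support ccc iteration which forces $\MA$ and $2^{\aleph_0} = \aleph_2$, where $\mathbb{P}_\xi$ has size at most $\aleph_1$ for $\xi < \omega_2$ (see~\cite[Chapter 16]{Jech}). By Shoenfield absoluteness, in the final extension $E$ is an equivalence relation, $G_0$ is a subgraph of it and $(*)$ holds. Case 1 applies there, so there is a name $\dot e$ for a real such that $\psi(\dot e)$ is forced. By the chain condition we may take $\dot e$ to be a $\mathbb{P}_\xi$-name for some $\xi < \omega_2^{L[a]}$. By Shoenfield absoluteness again, $\mathbb{P}_\xi$ forces $\psi(\dot e)$.

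In $L[a]$, the order $\mathbb{P}_\xi$ has at most $\aleph_1^{\aleph_0} = \aleph_1$ maximal antichains. In $V$ these form a countable family, so there is a filter $H \in V$ which is $\mathbb{P}_\xi$-generic over $L[a]$. Then $\psi(\dot e^H)$ holds in $L[a][H]$, and hence in $V$. Thus $E$ is Borel graphable.

\medskip
Finally, suppose that $E$ is thin, and run the argument with $G_0 = \varnothing$. Then $(*)$ holds, and the only classes connected by $G_0$ are singletons. So the graph found in Case 1 has diameter $2$. In Case 2, add this requirement to $\psi$, which remains $\Pi^1_2(a)$.
\end{proof}

\begin{question}
Is the Borel graphability of all thin analytic equivalence relations equivalent to a familiar transcendence property over the models $L[a]$?
\end{question}

We will see in the next section that the existence of a Cohen real over $L$ does not suffice, even for lightface relations.

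\section{Failures of hypergraphability}
\label{sec:hyper}

By a \term{Borel hypergraphing} of $E$ we mean a Borel family of finite sets, called hyperedges, such that each hyperedge lies in one class and any two distinct equivalent points are linked by a finite chain of intersecting hyperedges. The definition of Borel hypergraphability in~\cite{AKL} also requires a bound on the size of the hyperedges. Our examples have no Borel hypergraphing even without such a bound.

The idea is to make one class a Cantor set which is so generic that a given Borel hypergraph cannot recognize any finite subset of it.

\subsection{Generic compact sets}

Let $\mathcal{K}$ be the Polish space of nonempty compact subsets of $\Cantor$. We identify a compact set with its tree, so that a basic open set is given by finitely many levels of a tree. A point of $\Cantor$, of $\mathcal{K}$, or of a finite product of these spaces is \term{$z$-generic} if it lies in every dense open set which is arithmetical in $z$. We use the following standard facts.
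\begin{enumerate}[(G1)]
\item A pair $(p,p')$ is $z$-generic if and only if $p$ is $z$-generic and $p'$ is $(z \oplus p)$-generic. Changing one bit of a real in a $z$-generic tuple gives another $z$-generic tuple.
\item If $K \in \mathcal{K}$ is $z$-generic, then $K$ is perfect and every finite tuple of distinct elements of $K$ is $z$-generic.
\item There are $\Delta^1_1$ functions $z \mapsto K(z) \in \mathcal{K}$ and $z \mapsto g(z) \in \Cantor$ whose values are $z$-generic.
\end{enumerate}
The first part of (G1) is the product lemma for Cohen forcing. Fact (G2) is the effective form of the Kuratowski-Mycielski theorem~\cite[19.1]{Kechris}. Indeed, for each dense open set $U$ of $n$-tuples and each $m$, consider the compact sets $K$ such that $U$ contains every $n$-tuple from $K$ whose members have distinct restrictions to $m$. They form a dense open set which is arithmetical in $U$. For (G3), meet the dense sets in order, using $z^{(\omega)}$.

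Note that by (G2), a generic compact set cannot contain two reals which differ in exactly one bit.

If $R$ is a linear order on $\N$, a \term{jump hierarchy on $R$ over $z$} is a sequence $(H_n)$ such that each $H_n$ is the Turing jump of $z \oplus R \oplus \bigoplus_{m <_R n} H_m$. This is an arithmetical condition. If $R$ is a wellorder, then there is exactly one such hierarchy, which we denote by $z^{(R)}$. It is hyperarithmetic in $z \oplus R$, and $z \leq_T q$ implies $z^{(R)} \leq_T q^{(R)}$. For every Borel function $F \colon \Cantor \to \Cantor$ there are a real $a$ and a wellorder $R$ such that $F(z) \leq_T (a \oplus z)^{(R)}$ for all $z$.

\begin{lemma}
\label{lemma:local}
For each $n$, let $B_n \subseteq \Cantor \times (\Cantor)^n$ be Borel. There are a real $a$ and a wellorder $R$ such that for all $n$, all $z$ and all $q \geq_T a \oplus z$, the truth value of ``$(z,\bar y) \in B_n$'' is locally constant on the set of $q^{(R)}$-generic tuples $\bar y$.
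\end{lemma}

\begin{proof}
Consider the sets $B \subseteq \Cantor \times (\Cantor)^n$ with the following property: there is a Borel function assigning to each $z$ a code for an open set $U_z$ and codes for a sequence of dense open sets on whose intersection $B_z$ agrees with $U_z$. The usual proof that Borel sets have the Baire property shows that these sets form a $\sigma$-algebra containing the open sets. So each $B_n$ has such a function. Let $F$ be the join of these functions, and choose $a$ and $R$ for $F$ as above. If $q \geq_T a \oplus z$, then $q^{(R)}$ computes $F(z)$, so every $q^{(R)}$-generic tuple lies in all the dense open sets assigned to $z$. It also avoids the boundary of $U_z$. The conclusion follows.
\end{proof}

\subsection{The examples}

Read each $q \in \Cantor$ as a triple of reals, the first of which codes a binary relation $R_q$ on $\N$. Let $W$ be the $\Pi^1_1$ set of $q$ such that $R_q$ is a wellorder of $\N$. For $q \in W$, put
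\[
H_q = q^{(R_q)}, \qquad K_q = K(H_q).
\]
Given a $\Pi^1_1$ set $A \subseteq W$, let $E_A$ be the equivalence relation on $\Cantor \times \Cantor$ whose classes are
\[
(\Cantor \setminus A) \times \Cantor, \qquad \{q\} \times K_q, \qquad \{q\} \times (\Cantor \setminus K_q) \qquad (q \in A).
\]
All these classes are uncountable. The relation is $\Sigma^1_1$, because $(q,y) E_A (q',y')$ holds if and only if one of the following does:
\begin{itemize}
\item $q \notin A$ and $q' \notin A$;
\item $q = q'$, and there is a jump hierarchy $H$ on $R_q$ over $q$ such that $K(H)$ contains both or neither of $y$ and $y'$.
\end{itemize}

\begin{proposition}
\label{prop:zfc}
$E_W$ has no Borel hypergraphing.
\end{proposition}

\begin{proof}
Suppose that it has one. Let $B_n$ be the set of $(q,y_1,\ldots,y_n)$ such that $\{(q,y_1),\ldots,(q,y_n)\}$ is a hyperedge. Let $a$ and $R$ be given by Lemma~\ref{lemma:local}, and choose $q \geq_T a$ with $R_q = R$.

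The class $\{q\} \times K_q$ contains a hyperedge with $n \geq 2$ elements, say with second coordinates $y_1,\ldots,y_n$. By (G2), this tuple is $H_q$-generic. Let $y_1^*$ be obtained from $y_1$ by changing the $m^{\text{th}}$ bit. Then $(y_1^*,y_2,\ldots,y_n)$ is also $H_q$-generic. By Lemma~\ref{lemma:local}, if $m$ is large enough then this tuple also gives a hyperedge. But $y_2 \in K_q$ and $y_1^* \notin K_q$, so this hyperedge meets two classes.
\end{proof}

To make the example thin, we keep only enough parameters to diagonalize against the Borel sets coded in $L$. The set of constructible reals is $\Sigma^1_2$. By $\Pi^1_1$ uniformization, it is the domain of a function with $\Pi^1_1$ graph $P$. By Shoenfield absoluteness, the values of this function are constructible as well. Let
\[
A = \{q = (R,a,w) \in W \mid P(R \oplus a, w)\}.
\]
Then $A$ is $\Pi^1_1$, it is contained in $L$, and every constructible pair $(R,a)$ with $R$ a wellorder extends to an element of $A$.

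\begin{proposition}
\label{prop:cohen}
Suppose that $V = L[c]$, where $c$ is Cohen generic over $L$. Then $E_A$ is thin and has no Borel hypergraphing.
\end{proposition}

\begin{proof}
A Cantor set of pairwise inequivalent points has at most one element outside $A \times \Cantor$, and at most two elements with any given first coordinate. So it would yield an uncountable analytic subset of $A$, and hence a perfect one. By Shoenfield absoluteness, $A$ would contain $[T]$ for some perfect tree $T \in L$. But such a tree has a branch which is not constructible, for example the one determined by $c$. So $E_A$ is thin.

Suppose that $E_A$ has a Borel hypergraphing. Every real of $L[c]$ is the value at $c$ of a Borel function coded in $L$, and correspondingly every sequence of Borel sets in $L[c]$ consists of the $c$-sections of a sequence of Borel sets coded in $L$. So there is a sequence of Borel sets $B_{n+1}$, coded in $L$, such that
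\[
\{(q,y_1),\ldots,(q,y_n)\} \text{ is a hyperedge} \iff (q,c,y_1,\ldots,y_n) \in B_{n+1}.
\]
Apply Lemma~\ref{lemma:local} in $L$ to obtain $a$ and $R$. Its conclusion is a $\Pi^1_1$ statement, so it also holds in $V$. Choose $w$ such that $q = (R,a,w) \in A$.

Both $H_q$ and $K_q$ are coded in $L$, so $c$ is $(H_q \oplus K_q)$-generic. By (G1), $K_q$ is $(H_q \oplus c)$-generic. By (G2) and (G1), the tuple $(c,y_1,\ldots,y_n)$ is therefore $H_q$-generic for all distinct $y_1,\ldots,y_n \in K_q$, whether or not they are constructible. Now take a hyperedge with at least two elements inside $\{q\} \times K_q$ and change a sufficiently late bit of $y_1$. As in Proposition~\ref{prop:zfc}, we obtain a hyperedge which meets two classes.
\end{proof}

Propositions~\ref{prop:zfc} and~\ref{prop:cohen} together prove Theorem~\ref{thm:hyper}.

\begin{remark}
By Theorem~\ref{thm:lightface}, the same relation $E_A$ is Borel graphable with diameter $2$ as soon as $\omega_1^L < \pp$. In $L[c]$, on the other hand, $\Fw$ is Borel graphable and $E_A$ is not.
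\end{remark}

\section{Coding does not imply graphability}
\label{sec:coding}

We recall two definitions from~\cite{AKL}. An equivalence relation $E$ has the \term{Borel coding property} if there is a Borel function $f$ such that for every point $x$ and every real $b$, some $x'$ equivalent to $x$ satisfies $b \leq_T f(x')$. It has the \term{weak Borel witness coding property} if, for some Borel notion of witness and some oracle $a$, for every $x$ and $b$ there is an $x'$ equivalent to $x$ such that $b$ and a witness to $xEx'$ are both hyperarithmetic in $x' \oplus a$. The Borel coding property implies the Borel pair-coding property and the weak versions of both. So the relation in Theorem~\ref{thm:coding} has five of the six properties considered in~\cite{AKL}. The sixth implies graphability but is not implied by it~\cite[Sections 1 and 5.3]{AKL}.

In our example each class contains points which carry arbitrary information. However, each such point comes with a real which is generic relative to that information, and a Borel graph cannot check that this real is the right one.

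\begin{proof}[Proof of Theorem~\ref{thm:coding}]
Write $0$ for the zero sequence. For $q \in W$ and $u \in \Cantor$, define
\[
g_q(u) =
\begin{cases}
0 & \text{if } u = 0,\\
g\bigl((q \oplus u)^{(R_q)}\bigr) & \text{otherwise,}
\end{cases}
\]
where $g$ is the function from (G3). Define $E$ on $(\Cantor)^3$ by declaring $(q,u,y)$ and $(q',u',y')$ equivalent if $q = q'$ and either $q \notin W$, or $q \in W$ and
\[
y = g_q(u) \iff y' = g_q(u').
\]
For distinct points with the same first coordinate $q$, we count the following as witnesses: any real, if $R_q$ is not a linear order; a descending sequence in $R_q$; or jump hierarchies on $R_q$ over $q \oplus u$ and $q \oplus u'$, listed in either order, according to which the displayed equivalence holds. Any real is a witness that a point is equivalent to itself. This is a $\Delta^1_1$ notion of witness, so $E$ is $\Sigma^1_1$.

\medskip\noindent\textit{The coding properties.}
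Every class contains points with any prescribed middle coordinate. So $f(q,u,y) = u$ shows that $E$ has the Borel coding property.

Next, let $(q,u,y)$ and $b$ be given. Choose $u'$ which computes $b \oplus u$, and which also computes a descending sequence in $R_q$ if there is one. Choose $y'$ so that $(q,u',y')$ is equivalent to $(q,u,y)$. If $q \notin W$, then $u'$ computes a witness. If $q \in W$, then both jump hierarchies are hyperarithmetic in $q \oplus u'$. So $E$ has the weak Borel witness coding property.

\medskip\noindent\textit{Failure of graphability.}
Let $G$ be a Borel subgraph of $E$. Apply Lemma~\ref{lemma:local} to the set of pairs $(q \oplus u, y)$ such that $(q,0,0)$ is adjacent to $(q,u,y)$. Let $a$ and $R$ be the result, and choose $q \geq_T a$ with $R_q = R$. We claim that $(q,0,0)$ has no neighbors.

Any neighbor lies in the same class, and so has the form $(q,u,g_q(u))$ with $u \neq 0$. The real $g_q(u)$ is $(q \oplus u)^{(R)}$-generic. If $y^*$ is obtained from it by changing a sufficiently late bit, then by Lemma~\ref{lemma:local} the point $(q,u,y^*)$ is also adjacent to $(q,0,0)$. But $y^* \neq g_q(u)$, so these two points are inequivalent. This proves the claim. Since the class of $(q,0,0)$ is uncountable, $G$ does not connect it.
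\end{proof}

\end{document}
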